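\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\epsilon}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Pressure and limit theorems for almost Anosov flows\\ from one elementary inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bruin, Terhesiu and Todd on stable laws, central limit theorems and pressure asymptotics for almost Anosov flows. Every part is deduced from one inequality: exponential moments of Birkhoff sums are multiplicative up to an error that is quadratic in the observable. No perturbed transfer operator is used. The printed statement needs some corrections. We show that they are necessary and prove the corrected statement on a larger range of parameters.
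\end{abstract}

\section{Introduction and summary of the results}

An almost Anosov flow is hyperbolic except along a neutral periodic orbit. Typical orbits make long stays near that orbit, so ergodic integrals may obey a stable law in place of the central limit theorem. Bruin, Terhesiu and Todd introduced these flows in \cite{BTT21}, following the diffeomorphisms of \cite{HY95,H00}. Their main result \cite[Theorem 2.5]{BTT21} gives limit laws for the SRB measure and matches each law with an expansion of the pressure, as Sarig \cite{S06} had done for Markov shifts. This paper gives a short proof of that result.

The proof in \cite{BTT21} studies a two-parameter family of transfer operators on the anisotropic spaces of \cite{BT20}. It verifies eight abstract hypotheses, applies the perturbation theory of \cite{KL99}, and lifts the limit laws to the flow using \cite{MT04,S06}. A second route to the limit laws, pointed out in \cite{BTT21}, is to collapse the stable leaves of a Young tower as in \cite{MV20} and to apply the theory of Gibbs--Markov maps \cite{AD01,G04,G10}. For Gibbs--Markov semiflows, pressure expansions are obtained in \cite{ITT23}, and local limit theorems for semiflows and flows in \cite{MPT26}. These approaches rest on the leading eigenvalue of a perturbed transfer operator.

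We work directly with the invertible return map $F$ and its SRB measure $\mu$. Put $Z_n=\int e^{S_ng}\,d\mu$ and $M_n=\int|e^{S_ng}|\,d\mu$ for a small complex function $g$. Two telescoping sums give
\begin{equation}\label{eq:key}
|Z_{k+n}-Z_kZ_n|\le C\|g\|^2M_kM_n\qquad\text{for all }k,n\ge1,
\end{equation}
where $\|g\|$ is the average of the local H\"older norms of $g$. For imaginary $g$, this compares Birkhoff sums with sums of independent variables, and also controls the random time change that leads to the flow. For real $g$, it shows that the pressure is $\frac1n\log Z_n+O(\|g\|^2/n)$ for \emph{every} $n$. The choice $n=1$ settles the stable and the non-standard Gaussian cases, and a large fixed $n$ settles the standard one. The passage near the neutral orbit is handled by an exact formula for the return time.

Several ideas used here are not new. Telescoping expansions of characteristic functions are a classical tool for mixing sequences \cite{T80,He87}. Approximate factorisation is the condition isolated in \cite{J93}, and the comparison with independent variables is the viewpoint of \cite{G10}. Our norm is a two-sided version of the regularity condition in \cite{G04}. The first integral of the local equation comes from \cite{BT20}. We treat the time change in the manner of Anscombe \cite{A52}, and the variational principle in the manner of Bowen \cite{B75}. Apart from standard facts, the proof quotes only the limit theorem for independent variables and the classical theory of the \emph{unperturbed} Gibbs measure. No lemma of \cite{BTT21} is used.

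Taken literally, \cite[Theorem 2.5]{BTT21} is not correct. Its centring and constants must be adjusted, and it omits hypotheses that its proof uses. Theorem~\ref{thm:main} is the corrected statement, and Remark~\ref{rem:compare} accounts for each difference.

\paragraph{Organisation of the paper:}
Section~\ref{sec:setup} describes the flow and states the theorem. Section~\ref{sec:abstract} lists the symbolic hypotheses, and Section~\ref{sec:key} proves \eqref{eq:key}. Sections~\ref{sec:map}, \ref{sec:flow} and \ref{sec:pressure} treat the return map, the flow and the pressure, and Section~\ref{sec:concl} assembles the proof. Appendix~\ref{app:check} checks the symbolic hypotheses, including the distortion bound that \cite{BTT21} takes from earlier work. Appendix~\ref{app:sharp} contains two counterexamples.

\paragraph{Notation:}
Both $a\ll b$ and $a=O(b)$ mean $|a|\le Cb$ for a constant $C$, and $a\asymp b$ means $a\ll b\ll a$. We write $S_nG=\sum_{j<n}G\circ F^j$ and $\tau_n=S_n\tau$. Convergence in distribution is denoted by $\to^d$. Results of \cite{BTT21} are numbered as in the arXiv version.

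\section{The setting}\label{sec:setup}

\subsection{The local equation}

Let $\Phi_t$ be an almost Anosov flow on a compact $3$-manifold. Near its neutral orbit $\Gamma=\{(0,0)\}\times\R/\Z$ it is given by
\begin{equation}\label{eq:ode}
\dot x=x(a_0x^2+a_2y^2),\qquad \dot y=-y(b_0x^2+b_2y^2),\qquad \dot z=1+w(x,y).
\end{equation}
Here $a_0>0$, $b_0\ge0$ and $a_2>b_2>0$. The function $w$ vanishes at the origin, has a homogeneous leading term and satisfies $\sup|w|<1$. We use its leading term only through the bounds $|D^jw|\ll|(x,y)|^{\rho-j}$ for $j\le2$ and some $\rho>0$. Put
\[
\beta=\frac{a_2+b_2}{2b_2}>1,\qquad \beta_0=\frac{a_0+b_0}{2a_0}.
\]
Off the axes, solutions of the planar system in $(x,y)$ blow up in finite time in both directions. The blow-up times turn the planar flow into a translation.

\begin{lemma}\label{lem:blowup}
On $\{xy\ne0\}$ there are positive functions $T_-,T_+$, homogeneous of degree $-2$, with $\dot T_-=1$ and $\dot T_+=-1$. The function $T_-$ extends smoothly to $\{y\neq0\}$, and $T_+$ to $\{x\ne0\}$. The first integral $J=T_-+T_+$ satisfies
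\[
J^{-\beta}=|x|\,\omega_-(x,y),\qquad J^{-\beta_0}=|y|\,\omega_+(x,y),
\]
with $\omega_-$ and $\omega_+$ smooth and positive on $\{y\ne0\}$ and $\{x\ne0\}$ respectively.
\end{lemma}

\begin{proof}
Set $R=(a_0+b_0)x^2+(a_2+b_2)y^2$, $\xi=(a_0+b_0)x^2/R$, $\eta=1/(2\beta)$ and $\eta_0=1/(2\beta_0)$. From \eqref{eq:ode},
\[
\dot\xi=2R\,\xi(1-\xi),\qquad \dot R=2R^2\big(\eta_0\xi-\eta(1-\xi)\big).
\]
Hence $I=R\,\xi^{\eta}(1-\xi)^{\eta_0}$ is constant along orbits, and $\dot\xi=2I\xi^{1-\eta}(1-\xi)^{1-\eta_0}$. Define
\[
T_-=\frac1{2I}\int_0^\xi v^{\eta-1}(1-v)^{\eta_0-1}dv=\frac{1}{2R(1-\xi)^{\eta_0}}\int_0^1v^{\eta-1}(1-\xi v)^{\eta_0-1}dv,
\]
and define $T_+$ by integrating over $[\xi,1]$ instead of $[0,\xi]$. The last expression is smooth where $\xi<1$. Also $J$ is a constant multiple of $1/I$, and $I^\beta$ contains the factor $\xi^{1/2}=|x|\sqrt{(a_0+b_0)/R}$. The claims about $T_+$ and $\omega_+$ are symmetric.
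\end{proof}

\subsection{The suspension flow and the tail of the roof function}\label{sec:susp}

We keep the global setting of \cite[Section 2]{BTT21}. There is a cross-section $\Sigma$, equal to $\{z=0\}$ near $\Gamma$, whose return time is bounded above and away from zero. The Poincar\'e map $f$ is $C^2$ off the origin and has a finite Markov partition $\{P_i\}$. The origin is interior to $P_0$, and orbits passing from $f^{-1}P_0$ to $fP_0$ stay in the chart \eqref{eq:ode}.

Let $r$ be the first return time of $f$ to $Y=\Sigma\setminus P_0$. Write the return map as $F=f^r=\Phi_\tau$, so that $\inf\tau>0$ and $\tau\asymp r$. The map $F$ is topologically mixing and uniformly hyperbolic: the splitting $E^u\oplus E^s$ is continuous on $\overline Y$, and $\|DF^n|_{E^s}\|,\|DF^{-n}|_{E^u}\|\ll\theta^n$ for some $\theta<1$.

The rectangles making up the sets $P_i\cap\{r=n\}\cap F^{-1}P_j$, $i,j\neq0$, are called \emph{pieces}. They form a Markov partition $\cA$ for $F$. As in \cite{BTT21}, we identify $q\in Y$ with its itinerary $(q_j)_{j\in\Z}$. For $q,q'$ in the same piece let
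\[
\sep(q,q')=\sup\{k\ge0: q_j=q_j'\text{ for all }|j|\le k\}.
\]
Such points are joined within the piece by a path of length $\ll\theta^{\sep(q,q')}$.

Let $\phi$ be the geometric potential of the flow. Its induced version is $\bar\phi=-\log|DF|_{E^u}|$, and the equilibrium state $\mu=\mu_{\bar\phi}$ is the SRB measure of $F$. The conditional densities of $\mu$ on unstable leaves are continuous, and uniformly bounded above and away from zero (Appendix~\ref{app:check}).

\begin{prop}\label{prop:tail}
There is $C^*>0$ such that $\mu(\tau>t)\sim C^*t^{-\beta}$.
\end{prop}

\begin{proof}
Outside $Y'=f^{-1}P_0\setminus P_0$ the function $\tau$ is bounded. The set $Y'$ lies at a positive distance from the $x$-axis, and $FY'\subset fP_0\setminus P_0$ lies at a positive distance from the $y$-axis. For $q\in Y'$, Lemma~\ref{lem:blowup} gives
\begin{equation}\label{eq:tau}
\tau(q)=T_-(Fq)-T_-(q)=J(q)-T_-(q)-T_+(Fq)=|x\,\omega_-(q)|^{-1/\beta}+O(1).
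\end{equation}
Unstable leaves cross the $y$-axis in $Y'$ uniformly transversally. On each such leaf, the conditional measure of $\{\tau>t\}$ times $t^\beta$ is therefore uniformly bounded and has a positive limit. Now integrate over the leaves.
\end{proof}

For $G:Y\to\mathbb C$, let $[G]$ be the function whose value on the piece $a$ is
\[
\sup_a|G|+\sup_{q\ne q'\in a}\frac{|G(q)-G(q')|}{\theta^{\sep(q,q')}},\qquad\text{and put}\qquad \|G\|=\int[G]\,d\mu .
\]
We call $G$ \emph{regular} if $\|G\|<\infty$ for some $\theta<1$. Increasing $\theta$ decreases the norm, so one $\theta$ serves for finitely many regular functions.

\begin{lemma}\label{lem:regular}
Suppose that $|G|\ll r^\gamma$ with $\gamma<\beta$, and that $|G(q)-G(q')|\ll r^K\theta^{\sep(q,q')}$ on pieces for some $K$ (for instance, $|\nabla G|\ll r^K$). Then $G$ is regular. In particular $\tau$ is regular.
\end{lemma}

\begin{proof}
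We have $\min(r^\gamma,r^K\theta^k)\le r^{(1-\eta)\gamma+\eta K}\theta^{\eta k}$, and this power of $r$ is integrable for small $\eta>0$ by Proposition~\ref{prop:tail}. For $\tau$, use \eqref{eq:tau} and $|\nabla J|\ll J^{1+\beta}\ll r^{1+\beta}$.
\end{proof}

\subsection{Main results}

For a function $\psi$ that is integrable along each excursion from $Y$, put
\[
\psi_T=\int_0^T\psi\circ\Phi_t\,dt,\qquad\bar\psi=\int_0^\tau\psi\circ\Phi_t\,dt,\qquad N_T=\max\{n:\tau_n\le T\},
\]
\[
\psi^*=\int\bar\psi\,d\mu,\qquad\tau^*=\int\tau\,d\mu,\qquad m=\psi^*/\tau^*,\qquad\bar p(s)=\cP(\overline{\phi+s\psi}).
\]
The pressure $\cP$ is defined in Section~\ref{sec:abstract}. For $1<\alpha<2$, let $\Lambda_\alpha=\int_0^\infty(1-e^{-t})t^{-\alpha}dt$ and $B_\alpha(t)=t^{1/\alpha}$. Let $\cG_\alpha$ be the $\alpha$-stable law with $\mathbb Ee^{s\cG_\alpha}=\exp(\Lambda_\alpha s^\alpha)$ for $s\ge0$. For $\alpha=2$, let $B_2(t)=\sqrt{t\log t}$ and $\cG_2=\cN(0,1)$.

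\begin{thm}\label{thm:main}
Suppose that $\bar\psi=C'-\psi_0$, where $\psi_0\ge0$ is regular and $\mu(\psi_0>t)\sim ct^{-\alpha}$ with $c>0$, $\alpha=\beta/\kappa$ and $0<\kappa<\beta$. The following hold as $T\to\infty$, with respect to $\mu$, and as $s\to0^+$.
\begin{itemize}
\item[(a)] If $\alpha\le2$, then $(\psi_T-\psi^*N_T)/B_\alpha(cT/\tau^*)\to^d\cG_\alpha$, and
\[
\bar p(s)=\begin{cases}\psi^*s+c\Lambda_\alpha s^\alpha(1+o(1))&\text{if }\alpha<2,\\ \psi^*s+cs^2\log(1/s)(1+o(1))&\text{if }\alpha=2.\end{cases}
\]
\item[(b)] If $\alpha>2$, there is $\sigma>0$ such that $(\psi_T-\psi^*N_T)/\sqrt{T/\tau^*}\to^d\cN(0,\sigma^2)$ and $\bar p(s)=\psi^*s+\frac{\sigma^2}2s^2(1+o(1))$.
\item[(c)] With the deterministic centring $mT$:
\begin{itemize}
\item[(i)] if $\alpha\le2$ and $\kappa>1$, then $(\psi_T-mT)/B_\alpha(cT/\tau^*)\to^d\cG_\alpha$;
\item[(ii)] if $\alpha,\beta>2$, then $(\psi_T-mT)/\sqrt T\to^d\cN(0,\tilde\sigma^2)$, and $\tilde\sigma>0$ when $\psi^*\ge0$;
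\item[(iii)] if $\beta\le2$, and either $\kappa<1$ (put $C_0=0$) or $\psi_0\sim C_0\tau$ as $\tau\to\infty$, then $(\psi_T-mT)/B_\beta(C^*T/\tau^*)\to^d(m+C_0)\cG_\beta$.
\end{itemize}
\item[(d)] If $m\ge\ell:=\limsup_{\tau\to\infty}\bar\psi/\tau$, and in particular if $\psi^*\ge0$, then
\[
\cP(\phi+s\psi)=\frac1{\tau^*}\,\cP(\overline{\phi+s\psi})\,(1+o(1)).
\]
\end{itemize}
\end{thm}

\begin{rmk}\label{rem:compare}
The differences from \cite[Theorem 2.5]{BTT21} are as follows.
\begin{enumerate}
\item The printed centring is $\psi^*T$. Since $\psi_T/T\to\psi^*/\tau^*$, and $\tau^*>1$ in the normalisation used there, this can be right only if $\psi^*=0$. In that case (a) and (b) are the printed laws. For $\psi^*\ne0$ we prove both natural repairs. The centring $\psi^*N_T$ always keeps the printed laws. With the centring $mT$ the fluctuations of $\tau$ contribute and may dominate, as in (c)(iii).
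\item The constants in the normalising functions, and the factor $\Lambda_\alpha$, are corrected.
\item The printed (b) assumes only $\beta>2$. It is deduced from \cite[Theorem 8.2(b)]{BTT21}, which also requires $\kappa<\beta/2$; for larger $\kappa$ it is (a) that holds. We drop the printed restrictions $\kappa>1/\beta$, $\beta\le2$ in (a), and $\beta>2$ in (b).
\item The printed (d) has no sign condition, but its proof \cite[Theorem 7.1]{BTT21} needs $\psi^*>0$. Our condition is weaker, and it is necessary whenever $\bar\psi/\tau$ converges (Appendix~\ref{app:sharp}).
\item The printed statement asks that $\psi_0$ be piecewise $C^1$, with no bound on the norms. This is not enough (Appendix~\ref{app:sharp}). The proof in \cite{BTT21} assumes $\psi_0\sim C_0\tau^\kappa$ (hypothesis (H5) there) and bounds the increments of $\psi_0$ by those of $\tau^\kappa$ (Proposition B.8 there). Such functions are regular by Lemma~\ref{lem:regular}, and for them (c) covers all $\beta$ and $\kappa$.
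\end{enumerate}
\end{rmk}

\section{Abstract setup}\label{sec:abstract}

As in \cite[Section 3]{BTT21}, the pressures of a function $G$ on $Y$ and of a flow potential $\varphi$ are
\[
\cP(G)=\sup\Big\{h(\nu)+\int G\,d\nu\Big\},\qquad\cP(\varphi)=\inf\{u\in\R:\cP(\bar\varphi-u\tau)\le0\}.
\]
The supremum is over $F$-invariant probability measures with $\int G\,d\nu>-\infty$.

For a finite interval $I\subset\Z$, let $\cF_I$ be the $\sigma$-algebra generated by $(q_j)_{j\in I}$. Its atoms are the cylinders on $I$, and an $n$-cylinder is a cylinder on $[0,n-1]$. Appendix~\ref{app:check} verifies the following properties.
\begin{itemize}
\item[\bf(H1)] There is a finite set of words, all of the same length, such that any two symbols can be joined by one of them.
\item[\bf(H2)] We have $h(\mu)+\int\bar\phi\,d\mu=0$, and $\mu(A)\asymp e^{S_n\bar\phi(q)}$ for every $n$-cylinder $A$ and $q\in A$.
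\item[\bf(H3)] If $I,I'$ are at distance $d\ge1$, $A\in\cF_I$ and $A'\in\cF_{I'}$, then
\[
|\mu(A\cap A')-\mu(A)\mu(A')|\ll\theta^d\mu(A)\mu(A').
\]
\end{itemize}
Write $\Cov(H,H')=\int HH'\,d\mu-\int H\,d\mu\int H'\,d\mu$. If $H$ and $H'$ are integrable, and measurable for $\cF_I$ and $\cF_{I'}$ respectively, then (H3) gives
\begin{equation}\label{eq:mix}
|\Cov(H,H')|\ll\theta^d\!\int|H|\,d\mu\int|H'|\,d\mu,\qquad\int|HH'|\,d\mu\ll\int|H|\,d\mu\int|H'|\,d\mu.
\end{equation}

\section{Almost multiplicativity}\label{sec:key}

We say that $H^*$ \emph{controls} $H$ on $I$ if $H^*$ is $\cF_I$-measurable, $|H|\le H^*$, and, for each $k\ge0$,
\[
|H(q)-H(q')|\le\theta^kH^*(q)\quad\text{whenever $q,q'$ agree at all sites within distance $k$ of $I$.}
\]
Thus $[G]$ controls $G$ on $\{0\}$. If $H_1^*,H_2^*$ control $H_1,H_2$ on adjacent intervals, then $2H_1^*H_2^*$ controls $H_1H_2$ on their union.

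\begin{lemma}\label{lem:cov}
If $H_1^*,H_2^*$ control $H_1,H_2$ on intervals at distance $d\ge1$, then
\[
|\Cov(H_1,H_2)|\ll\theta^{d/3}\int H_1^*\,d\mu\int H_2^*\,d\mu.
\]
\end{lemma}

\begin{proof}
Enlarge both intervals by $k=\lfloor d/3\rfloor$ on each side. Let $H_i'$ be the average of $H_i$ over cylinders on the enlarged interval. Then $|H_i'|\le H_i^*$ and $|H_i-H_i'|\le\theta^kH_i^*$. By the second bound in \eqref{eq:mix}, replacing $H_i$ by $H_i'$ changes the covariance by $O(\theta^k\int H_1^*\int H_2^*)$. The enlarged intervals are at distance at least $d/3$, so the first bound in \eqref{eq:mix} finishes the proof.
\end{proof}

Call $g:Y\to\mathbb C$ \emph{small} if $\operatorname{Re}g\le\delta$ and $\|g\|\le\delta$, for a sufficiently small $\delta>0$. No constant in this section depends on $g$. Put
\[
W_n=e^{S_ng},\qquad Z_n=Z_n(g)=\int W_n\,d\mu,\qquad M_n=\int|W_n|\,d\mu .
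\]

\begin{prop}\label{prop:key}
Inequality \eqref{eq:key} holds for all small $g$.
\end{prop}

The proof needs a distortion bound in the mean. Let $\overline W_n$ and $\underline W_n$ be the supremum and infimum of $|W_n|$ over $n$-cylinders. Let $\overline M_n$ and $\underline M_n$ be their integrals. Fix $\lambda=\theta^{-1/4}$, and assume $e^\delta\le\lambda$. Then $\chi=e^g-1$ satisfies $[\chi]\le\lambda[g]$.

\begin{lemma}\label{lem:mean}
For small $g$ we have $\overline M_n\le2\underline M_n$. Moreover, $W_n$ is controlled on $[0,n-1]$ by a function $W_n^*$ such that $\int W^*_{n-j}\,d\mu\le3\lambda^jM_n$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
Integrating $\underline W_{n+1}\ge(1-[\chi])\,\underline W_n\circ F$ and using \eqref{eq:mix} gives $\underline M_{n+1}\ge(1-O(\delta))\underline M_n$. So for small $\delta$,
\begin{equation}\label{eq:growth}
\underline M_{n-j}\le\lambda^j\underline M_n,\qquad\overline M_j\le\lambda^j.
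\end{equation}
Suppose that $q,q'$ agree on $[-k,n-1+k]$. Changing the $n$ factors of $W_n$ one at a time gives $|W_n(q)-W_n(q')|\le\theta^kD_n(q)$, where
\[
D_n=\sum_{j<n}\theta^{\min(j,\,n-1-j)}\;\overline W_j\cdot[\chi]\circ F^j\cdot\overline W_{n-1-j}\circ F^{j+1}.
\]
Hence $W_n^*=\overline W_n+D_n$ controls $W_n$, and $\overline W_n\le\underline W_n+D_n$.

Assume inductively that $\overline M_i\le2\underline M_i$ for $i<n$; this is trivial for $i=0$. By \eqref{eq:mix}, the symmetry $j\leftrightarrow n-1-j$, and \eqref{eq:growth},
\[
\int D_n\,d\mu\ll\delta\sum_{j<n}\theta^j\,\overline M_j\overline M_{n-1-j}\ll\delta\sum_{j\ge0}(\theta\lambda^2)^j\,\underline M_n\ll\delta\,\underline M_n,
\]
with constants independent of $n$. For small $\delta$ we get $\int D_n\,d\mu\le\underline M_n$. So $\overline M_n\le2\underline M_n$ and $\int W_n^*\,d\mu\le3\underline M_n$. Now apply \eqref{eq:growth} once more.
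\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We have $Z_{k+n}-Z_kZ_n=\Cov(W_k-1,\,(W_n-1)\circ F^k)$. Telescope both factors:
\[
W_k-1=\sum_{i=1}^kW_{k-i}\cdot\chi\circ F^{k-i},\qquad(W_n-1)\circ F^k=\sum_{j=0}^{n-1}\big(\chi\cdot W_{n-1-j}\circ F\big)\circ F^{k+j}.
\]
By Lemma~\ref{lem:mean} and \eqref{eq:mix}, the $i$-th term of the first sum is controlled on $[0,k-i]$ by a function with integral $\ll\|g\|\lambda^iM_k$. The $j$-th term of the second sum is controlled on $[k+j,k+n-1]$ by a function with integral $\ll\|g\|\lambda^jM_n$. These intervals are at distance $i+j$. Lemma~\ref{lem:cov} gives
\[
|Z_{k+n}-Z_kZ_n|\ll\|g\|^2M_kM_n\sum_{i,j}(\lambda\theta^{1/3})^{i+j},
\]
and the series converges because $\lambda\theta^{1/3}=\theta^{1/12}$.
\end{proof}

\section{Limit laws for the return map}\label{sec:map}

In this section and the next, $G$ is real and regular, and $\int G\,d\mu=0$. For $g=itG$ we have $M_n=1$ and $|Z_n|\le1$. Induction on $k$ in \eqref{eq:key} gives
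\begin{equation}\label{eq:iid}
|Z_{kN}(itG)-Z_N(itG)^k|\ll kt^2\qquad\text{uniformly in }k,N\ge1\text{ and }t\in\R.
\end{equation}
(The bound is trivial when $t$ is not small.) If $G\in L^2$, its correlations are summable by Lemma~\ref{lem:cov}, so $\sigma^2(G)=\lim_N\frac1N\int(S_NG)^2d\mu$ exists.

\begin{prop}\label{prop:map}
\begin{itemize}
\item[(i)] Suppose that $1<\alpha\le2$, $c\ge0$, $\mu(G<-t)=(c+o(1))t^{-\alpha}$ and $\mu(G>t)=o(t^{-\alpha})$. Then $S_nG/B_\alpha(n)\to^dc^{1/\alpha}\cG_\alpha$.
\item[(ii)] If $G\in L^2$, then $S_nG/\sqrt n\to^d\cN(0,\sigma^2(G))$.
\end{itemize}
\end{prop}

\begin{proof}
(i) For independent copies of $G$ this is the classical limit theorem \cite[Chapter XVII]{F71}. By \eqref{eq:iid} with $N=1$, the two characteristic functions differ by $O(n/B_\alpha(n)^2)=o(1)$ at each point.

(ii) Fix $N$ and $t$, and let $k=\lfloor n/N\rfloor$. The difference $(S_nG-S_{kN}G)/\sqrt n$ tends to $0$ in $L^2$. By \eqref{eq:iid}, $Z_{kN}(itG/\sqrt n)$ is within $O(t^2/N)$ of $Z_N(itG/\sqrt n)^k$. The latter tends to $\exp(-\frac{t^2}{2N}\int(S_NG)^2d\mu)$ as $n\to\infty$. Now let $N\to\infty$.
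\end{proof}

\begin{lemma}\label{lem:var}
If $G\in L^2$ is bounded above and $\sigma(G)=0$, then $\mu(G<-t)$ decays exponentially in $t$.
\end{lemma}

\begin{proof}
Let $A$ be a cylinder on $[-k,k]$. The variance of $S_N1_A$ is $O(N)$, so Cauchy--Schwarz gives
\[
\sum_{j\in\Z}\int_AG\circ F^j\,d\mu=\lim_{N\to\infty}\frac1N\Cov(S_N1_A,S_NG)=0.
\]
The function $1_A$ controls itself on $[-k,k]$. By Lemma~\ref{lem:cov}, the terms with $|j|>k$ add up to $O(\mu(A))$, uniformly in $k$. The terms with $0<|j|\le k$ add up to at most $2k\mu(A)\sup G$. The term $j=0$ then shows that $\sup_AG\ge-C(k+1)$. Hence $G\ge-C(k+1)-\theta^k[G]$ everywhere, and Markov's inequality gives $\mu(G<-C(k+1)-1)\le\theta^k\|G\|$.
\end{proof}

\section{Limit laws for the flow}\label{sec:flow}

\begin{prop}\label{prop:time}
Let $1<\alpha\le2$, and suppose that $G\in L^p$ for all $p<\alpha$. Put $n=\lfloor T/\tau^*\rfloor$. Then $T^{-1/\alpha}(S_{N_T}G-S_nG)\to0$ in probability.
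\end{prop}

\begin{proof}
For $1<p<\alpha$ we have $|1-Z_1(itG)|\ll|t|^p$. By \eqref{eq:iid}, $|1-Z_k(itG)|\ll k|t|^p$. The truncation inequality $\mu(|S_kG|>x)\le\frac x2\int_{-2/x}^{2/x}|1-Z_k(itG)|\,dt$ gives
\begin{equation}\label{eq:dev}
\mu(|S_kG|>x)\ll kx^{-p}.
\end{equation}
The same bound holds for $\tau-\tau^*$ with some exponent $p>1$. So there is $\gamma<1$ such that $|\tau_n-T|\le T^\gamma$ with probability tending to $1$. As $\inf\tau>0$, on this event $|N_T-n|\le L$ for an integer $L\asymp T^\gamma$.

Every $S_kG$ with $k\le2L$ is made up of $O(\log L)$ sums over dyadic blocks. There are at most $2L/2^j$ blocks of length $2^j$. Hence \eqref{eq:dev} gives
\[
\mu\Big(\max_{k\le2L}|S_kG|>x\Big)\ll L(\log L)^{1+p}x^{-p}.
\]
By invariance, $\max_{|k-n|\le L}|S_kG-S_nG|$ obeys the same bound. Take $x=\eps T^{1/\alpha}$ and $p>\gamma\alpha$. Then the bound tends to $0$ for each $\eps>0$.
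\end{proof}

\begin{lemma}\label{lem:last}
The families $\psi_T-S_{N_T}\bar\psi$ and $T-\tau_{N_T}$, $T>0$, are tight on $(Y,\mu)$.
\end{lemma}

\begin{proof}
Both are bounded by $H\circ F^{N_T}$, where $H=\int_0^\tau(1+|\psi|)\circ\Phi_t\,dt<\infty$. Let $E=\{H>K\}$. Summing over the values of $N_T$ and using invariance,
\[
\mu(F^{N_T}\in E)=\int_E\#\{k\ge0:T-\tau<\tau_k\circ F^{-k}\le T\}\,d\mu\le\int_E\Big(1+\frac\tau{\inf\tau}\Big)d\mu.
\]
The right side does not depend on $T$ and tends to $0$ as $K\to\infty$.
\end{proof}

\section{Asymptotics of the pressure}\label{sec:pressure}

\begin{prop}\label{prop:pressure}
For real small $g$, uniformly in $g$ and $n\ge1$,
\begin{equation}\label{eq:pressure}
n\,\cP(\bar\phi+g)=\log\int e^{S_ng}\,d\mu+O(\|g\|^2).
\end{equation}
\end{prop}

\begin{proof}
Here $M_n=Z_n$, so \eqref{eq:key} gives $|\log Z_{k+n}-\log Z_k-\log Z_n|\ll\|g\|^2$. Hence $Q=\lim\frac1n\log Z_n$ exists and $|\log Z_n-nQ|\ll\|g\|^2$. By Lemma~\ref{lem:mean}, $\overline M_n$ and $\underline M_n$ have the same growth rate $Q$. It remains to show that $Q=\cP(\bar\phi+g)$.

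Let $\nu$ be invariant with $\int(\bar\phi+g)\,d\nu>-\infty$. Jensen's inequality for the partition into $n$-cylinders $A$, followed by (H2), gives
\[
n\Big(h(\nu)+\int(\bar\phi+g)\,d\nu\Big)\le\log\sum_A\sup_Ae^{S_n(\bar\phi+g)}\le\log\overline M_n+O(1).
\]
Thus $\cP(\bar\phi+g)\le Q$.

Conversely, choose finitely many $n$-cylinders whose weights $\pi_A=\mu(A)\inf_AW_n$ have sum $\Pi\ge\underline M_n/2$. By (H1), we can pad their words to a common length $n+L$ so that they can be concatenated freely. The length $L$ and the finite set of padding symbols do not depend on $n$. Concatenate the padded words independently, with probabilities $\pi_A/\Pi$, and average over $n+L$ shifts to obtain an invariant measure $\nu$. By (H2), the sum of $\bar\phi+g$ along the padded word of $A$ is at least $\log\pi_A-C_g$, with $C_g$ independent of $n$. So
\[
(n+L)\Big(h(\nu)+\int(\bar\phi+g)\,d\nu\Big)\ge\sum_A\frac{\pi_A}\Pi\Big(\log\frac\Pi{\pi_A}+\log\pi_A-C_g\Big)=\log\Pi-C_g.
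\]
Letting $n\to\infty$ gives $\cP(\bar\phi+g)\ge Q$.
\end{proof}

\section{Pressure function and limit theorems}\label{sec:concl}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=\bar\psi-\psi^*$ and $V=\bar\psi-m\tau$. Both are regular and have mean zero.

\medskip\noindent{\bf Limit laws.}
By Lemma~\ref{lem:last}, up to tight errors,
\[
\psi_T-\psi^*N_T=S_{N_T}G,\qquad\psi_T-mT=S_{N_T}V.
\]
Proposition~\ref{prop:time} lets us replace $N_T$ by $\lfloor T/\tau^*\rfloor$. We use it with exponent $\min(\alpha,2)$ for $G$ and $\min(\alpha,\beta,2)$ for $V$. It remains to apply Proposition~\ref{prop:map}.

The function $G$ is bounded above and $\mu(G<-t)\sim ct^{-\alpha}$. This gives the laws in (a) and (b), and $\sigma=\sigma(G)>0$ by Lemma~\ref{lem:var}.

For $V$, recall that adding a function with tails $o(t^{-\alpha})$ does not affect the hypothesis of Proposition~\ref{prop:map}(i). In (c)(i) we have $\beta>\alpha$, so $V$ has the same tails as $G$. In (c)(ii), $V\in L^2$. If also $m\ge0$, then $V\le\bar\psi$, so $\sigma(V)>0$ by Lemma~\ref{lem:var}. In (c)(iii), $V+(m+C_0)\tau$ has tails $o(t^{-\beta})$. By Proposition~\ref{prop:tail}, Proposition~\ref{prop:map}(i) then applies to $V$ or $-V$ with exponent $\beta$ and constant $|m+C_0|^\beta C^*$.

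\medskip\noindent{\bf The pressure in (a).}
Take $g=s\bar\psi$ and $n=1$ in \eqref{eq:pressure}:
\[
\bar p(s)=sC'+\log\int e^{-s\psi_0}d\mu+O(s^2)=\psi^*s+s\int_0^\infty(1-e^{-st})\,\mu(\psi_0>t)\,dt+O(s^2).
\]
The middle term is asymptotic to $c\Lambda_\alpha s^\alpha$ if $\alpha<2$, and to $cs^2\log(1/s)$ if $\alpha=2$.

\medskip\noindent{\bf The pressure in (b).}
Take $g=sG$ and $n=N$. The function $S_NG\in L^2$ is bounded above and has mean zero. By dominated convergence, for fixed $N$,
\[
\frac{\bar p(s)-\psi^*s}{s^2}=\frac1{2N}\int(S_NG)^2d\mu+o(1)+O(1/N).
\]
Let $s\to0$ and then $N\to\infty$.

\medskip\noindent{\bf Proof of (d).}
Put $\bar p(s,u)=\cP(\bar\phi+s\bar\psi-u\tau)$. This is non-increasing in $u$, so it suffices to locate its change of sign.

Suppose first that $\psi^*\ne0$. Then $\bar p(s)/\tau^*\sim ms$. If $m'<m$, testing with $\mu$ gives $\bar p(s,m's)\ge s\tau^*(m-m')>0$. If $m'>m\ge\ell$, then $\bar\psi-m'\tau$ is bounded above. So \eqref{eq:pressure} with $n=1$ gives $\bar p(s,m's)=s\tau^*(m-m')+o(s)<0$ for small $s$. Hence $\cP(\phi+s\psi)\sim ms$.

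Suppose now that $\psi^*=0$. By (a) and (b), $s^2\ll\bar p(s)=o(s)$. Fix $\zeta>0$ and $N$, and put $u=\zeta\bar p(s)/\tau^*$. By \eqref{eq:pressure} and dominated convergence,
\[
\bar p(s,u)-\bar p(s)=\frac1N\log\frac{\int e^{sS_N\bar\psi-u\tau_N}d\mu}{\int e^{sS_N\bar\psi}d\mu}+O(s^2/N)=-u\tau^*(1+o(1))+O(s^2/N).
\]
Divide by $\bar p(s)$, let $s\to0$ and then $N\to\infty$. We get $\bar p(s,u)/\bar p(s)\to1-\zeta$. So the sign changes at $u\sim\bar p(s)/\tau^*$.
\end{proof}

\begin{rmk}
In \cite{BTT21} each limit law is stated to be equivalent to the accompanying expansion of $\bar p$. We have proved that both hold. The link between them needs no assumption on tails: for $t>0$ and any $B_n\to\infty$, \eqref{eq:pressure} gives
\[
\log\int e^{tS_nG/B_n}d\mu=n\big(\bar p(t/B_n)-\psi^*t/B_n\big)+O(B_n^{-2}).
\]
So an expansion of $\bar p$ at $0^+$ amounts to convergence of the Laplace transforms of the normalised sums.
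\end{rmk}

\appendix

\section{Checking (H1)--(H3) for the almost Anosov flow}\label{app:check}

Property (H1) holds because $F$ is mixing and there are finitely many $P_i$. The rest follows from bounded distortion. Bounds of this kind are due to \cite{H00,BT20}. We include a proof, since Lemma~\ref{lem:blowup} makes $F$ almost explicit.

\begin{lemma}\label{lem:dist}
We have $\bar\phi=-(1+\beta)\log r+O(1)$, and $|\bar\phi(q)-\bar\phi(q')|\ll\theta^{\sep(q,q')}$ uniformly over all pieces.
\end{lemma}

\begin{proof}
{\bf The derivative of $F$.} We compare tangent vectors using fixed charts on the $P_i$. We claim that $\log|DF(q)e|$ and the direction of $DF(q)e$ are Lipschitz functions of $(q,Fq,e)$, uniformly over pieces, for unit vectors $e$ in a fixed cone about $E^u$.

This is clear for finitely many pieces. So let $r=n$ be large, and work in one quadrant. Let $\gamma$ be the planar orbit with $J=1$, parametrised by $T_-\in(0,1)$. By homogeneity, the point with first integral $J$ and $T_-=t$ is $J^{-1/2}\gamma(t/J)$. Put $t_-=T_-(q)$ and $t_+=T_+(Fq)$; these range over compact intervals. By Lemma~\ref{lem:blowup}, $(J^{-\beta},t_-)$ and $(t_+,J^{-\beta_0})$ are smooth charts up to the axes, near $q$ and $Fq$ respectively.

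The coordinate $z$ increases by $n$ during the excursion. So $F$ is determined by
\[
\Theta(J,t_-,t_+):=J-t_--t_++J\int_{t_-/J}^{1-t_+/J}w\big(J^{-1/2}\gamma(v)\big)\,dv=n.
\]
With $\tilde w=w-\frac12(xw_x+yw_y)$, the partial derivatives are $\Theta_-=-1-w(q)$, $\Theta_+=-1-w(Fq)$ and
\[
\Theta_J=1+\int_{t_-/J}^{1-t_+/J}\tilde w\big(J^{-1/2}\gamma(v)\big)\,dv+\frac{t_-w(q)+t_+w(Fq)}J.
\]
The functions $\tilde w$ and $x\tilde w_x+y\tilde w_y$ are bounded, and $\tilde w\to0$ at the origin. Hence $\Theta_J\to1$ uniformly as $J\to\infty$, and all three derivatives are uniformly Lipschitz in $(J,t_-,t_+)$. In particular, on a piece $J$ is a uniformly Lipschitz function of $(t_-,t_+)$.

Differentiating $\Theta=n$ shows that, in these charts, $DF$ maps $(1,\zeta)$ to
\[
\frac{J^{1+\beta}}\beta\left(\frac{\Theta_J-\beta\zeta J^{-1-\beta}\Theta_-}{\Theta_+},\ \beta_0J^{-1-\beta_0}\right).
\]
The slope $\zeta$ is bounded on the cone, since $E^u$ is transversal to the $y$-axis. The vector in brackets therefore has length $\asymp1$ and is Lipschitz in $(J,t_-,t_+,\zeta)$. This proves the claim. Since $J\asymp r$, it also proves the first assertion.

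\medskip\noindent{\bf The unstable direction.} Let $k=\sep(q,q')$. By the first assertion we may assume that $k$ is large. The distance $d_j$ between $F^jq$ and $F^jq'$ is $\ll\theta^{k-|j|}$ for $|j|\le k$. Let $\zeta_j$ be the slope of $E^u(F^jq')$ in the frame $(E^u,E^s)$ at $F^jq$. By continuity of the splitting, $\zeta_j$ is small for $-k/2\le j\le0$.

The map $DF(F^jq)$ multiplies these slopes by a number $\lambda_j$, and $|\lambda_j\cdots\lambda_{-1}|\ll\theta^{2|j|}$ by hyperbolicity. By the claim, $\zeta_{j+1}=\lambda_j\zeta_j+O(d_j+d_{j+1})$. Iterating from $j=-\lfloor k/2\rfloor$,
\[
|\zeta_0|\ll\theta^k+\sum_{j\le0}\theta^{2|j|}\theta^{k-|j|}\ll\theta^k.
\]
By the claim again, $|\bar\phi(q)-\bar\phi(q')|\ll d_0+d_1+|\zeta_0|\ll\theta^k$.
\end{proof}

We now quote the classical theory. Consider a shift satisfying (H1), and a potential $\bar\phi$ that satisfies the H\"older bound of Lemma~\ref{lem:dist} and $\sum_a\sup_a(1+|\bar\phi|)e^{\bar\phi}<\infty$.
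\begin{itemize}
\item The potential is cohomologous, by a bounded H\"older function, to one depending only on future coordinates \cite[Lemma 1.6]{B75}.
\item It has a unique equilibrium state $\mu$, and $\mu(A)\asymp e^{S_n\bar\phi-n\cP(\bar\phi)}$ on $n$-cylinders $A$ \cite{MU01,S03}.
\item The one-sided factor is a mixing Gibbs--Markov map. It is therefore exponentially continued fraction mixing, which is (H3) \cite[Section 1]{AD01}.
\end{itemize}
In our case the sum converges by Lemma~\ref{lem:dist}, as each set $\{r=n\}$ contains boundedly many pieces. By the same lemma, $e^{S_n\bar\phi}$ is comparable to the unstable width of the $n$-cylinder. These widths have sum $\asymp1$, so $\cP(\bar\phi)=0$ and (H2) holds.

Finally, $\mu$ is the SRB measure, and its density $\varrho$ on an unstable leaf of $P_i$ is given by the standard formula (see \cite{Y98})
\[
\frac{\varrho(q)}{\varrho(q')}=\exp\sum_{j\ge1}\big(\bar\phi(F^{-j}q)-\bar\phi(F^{-j}q')\big).
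\]
The terms are continuous along the leaf and are $O(\theta^j)$. This gives the properties of $\varrho$ used in Section~\ref{sec:susp}.

\section{Two hypotheses that cannot be dropped}\label{app:sharp}

\paragraph{The condition in (d).}
Suppose that $\bar\psi/\tau\to\ell>m$. This happens for $\psi_0=\tau^\kappa$ with $\kappa<1$ and $C'$ small. Let $m'<\ell$. By (H1), there are periodic orbits of bounded period with one symbol in $\{r=n\}$ and the others in a fixed finite set. Since $\bar\phi=O(1+\log r)$, the sum of $\bar\phi+s(\bar\psi-m'\tau)$ over such an orbit is positive for large $n$. Hence $\cP(\phi+s\psi)\ge\ell s$, whereas $\bar p(s)/\tau^*\sim ms$. So the conclusion of (d) fails.

\paragraph{Regularity.}
Fix $\kappa\in(0,\beta)$. We construct a positive, piecewise $C^1$ function $\psi_0$ that has the required tail, but for which none of the three expansions of $\bar p$ holds.

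The proof of Proposition~\ref{prop:pressure}, with $g=0$, provides invariant measures $\nu_j$ with $e_j:=-h(\nu_j)-\int\bar\phi\,d\nu_j\to0$. Each $\nu_j$ is carried by a compact invariant set $K_j$ that meets finitely many pieces, and $\mu(K_j)=0$ by ergodicity. For bounded regular $G$, \eqref{eq:pressure} gives
\[
\pm s\int G\,d\nu_j-e_j\le\cP(\bar\phi\pm sG)=\pm s\int G\,d\mu+o(s),
\]
so $\int G\,d\nu_j\to\int G\,d\mu$.

Suppose that $\psi_0$ has been defined on $\{r<n\}$, and put $G_n=\psi_01_{\{r<n\}}+1_{\{r\ge n\}}$. Choose $j_n$ with $e_{j_n}\le e^{-n}$ and $\int G_n\,d\nu_{j_n}\le\int G_n\,d\mu+e^{-n}$. On $\{r=n\}$, choose a piecewise $C^1$ function $0<\psi_0\le\tau^\kappa$ such that $\psi_0\le1$ on $K_{j_1}\cup\dots\cup K_{j_n}$ and $\psi_0=\tau^\kappa$ off a set of measure at most $e^{-n}$.

Then $\mu(\psi_0>t)\sim C^*t^{-\beta/\kappa}$. Since $\psi_0\le G_n$ on $K_{j_n}$, for large $n$ we have
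\[
\int\psi_0\,d\mu-\int\psi_0\,d\nu_{j_n}\ge\int_{\{r\ge n\}}(\psi_0-1)\,d\mu-e^{-n}\gg n^{\kappa-\beta}.
\]
Testing the pressure with $\nu_{j_n}$ for $n=\lceil2\log(1/s)\rceil$ gives $\bar p(s)-\psi^*s\gg s\,(\log(1/s))^{\kappa-\beta}$. This is incompatible with each expansion in (a) and (b).

\end{document}
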